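\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Non-additivity of canonical genus of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that canonical genus, unlike genus and free genus, is not additive under connected sum.
In fact, for every knot $J$ there is a hyperbolic knot whose canonical genus does not change when $J$ is added to it.
\end{abstract}

\maketitle

\section{Introduction}
Let $D$ be a diagram of an oriented knot $K$ in $S^3$.
Seifert's algorithm turns $D$ into a Seifert surface, whose genus we denote by $g(D)$.
The {\it canonical genus} $g_c(K)$ is the least value of $g(D)$ over all diagrams of $K$.
These surfaces are free, so the genus and the free genus satisfy $g(K)\le g_f(K)\le g_c(K)$.
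Both gaps can be arbitrarily large (\cite{Mo}, \cite{KK}, \cite{B2}).

Genus is additive under connected sum by Schubert \cite{S}, and free genus is additive by Ozawa \cite{O}.
For canonical genus, the inequality $g_c(K\# J)\le g_c(K)+g_c(J)$ is clear.
It is an equality if both summands satisfy $g_c=g_f$, by Ozawa's theorem.
It is also an equality if both summands attain Morton's bound $\deg_zP\le 2g_c$ for the HOMFLY polynomial (\cite{Mt}).
As far as we know, the general question has remained open (see \cite{St2} for background).

Our answer is that a summand may contribute nothing at all.

\begin{theorem}\label{main}
For every $n$, there are infinitely many hyperbolic knots $K$ such that
$$g_c(K\# J)=g_c(K)$$
for every knot $J$ with at most $n$ crossings.
\end{theorem}

Thus additivity fails already when $J$ is a trefoil, and the defect $g_c(K)+g_c(J)-g_c(K\# J)$ is unbounded.
We do not know whether $g_c(K\# J)<g_c(K)$ can occur.

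The closest earlier result concerns the width of knots.
There Scharlemann and Thompson \cite{ST} proposed to absorb a summand by re-embedding a solid torus, and Blair and Tomova \cite{BT} proved that this can be done.
We use the same idea for the upper bound.
We also use the description of knots of bounded canonical genus by twisting, due to Stoimenow \cite{St1} and Brittenham \cite{B1}.
Curves which zigzag along a Seifert circle occur in \cite[Chapter VII]{Ka} and \cite{H}.
Here they serve to obtain a lower bound.

\section{Preliminaries}
A {\it curve system} $U$ is a finite union of oriented closed curves in $S^2$ whose only singularities are transverse double points, called {\it crossings}.
Let $\chi(U)$ be the number of Seifert circles minus the number of crossings.
Seifert's algorithm gives an abstract oriented surface $F(U)$ of Euler characteristic $\chi(U)$.
Its boundary components are the curves of $U$, and the crossings correspond to disjoint proper arcs in it.
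Smoothings always respect orientations, so smoothing a crossing increases $\chi$ by one.
For a knot diagram, $\chi(D)=1-2g(D)$.

\begin{proposition}\label{defect}
Suppose that $U$ consists of $\mu$ curves, and put $\delta=\mu-\chi(U)$.
Then $\delta\ge 0$, at most $\delta$ curves meet another curve, and $F(U)$ has total genus at most $\delta/2$.
\end{proposition}

\begin{proof}
A connected component of $U$ with $k$ curves gives a component of $F(U)$ with $k$ boundary curves.
If its genus is $h$, it contributes $2(k-1)+2h$ to $\delta$.
\end{proof}

At each crossing of a knot diagram there is a small {\it crossing disk}, which cuts across the half-twisted band of the Seifert surface.
It meets the knot twice, with opposite signs, and its boundary is the {\it crossing circle}.
{\it Twisting} $t$ times along this circle is $(-1/t)$-surgery on it.
This adds $t$ full twists to the band and does not change the genus of the diagram.

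\begin{proposition}[\cite{St1}, \cite{B1}]\label{finite}
For each $g$ there are finitely many diagrams of genus at most $g$ such that every knot with $g_c\le g$ is obtained from one of them by twisting along crossing circles.
\end{proposition}

\begin{proof}
Take a diagram of genus at most $g$ without nugatory crossings.
Its Seifert graph has first Betti number at most $2g$ and no vertex of degree one.
Hence it is a union of at most $6g$ paths whose inner vertices have degree two.
A Seifert circle of degree two bounds a bigon, since otherwise its crossings would be nugatory.
So each path is a twisted band, and twisting reduces it to one or two crossings.
\end{proof}

We use Thurston's Dehn surgery theorem \cite{T1} in the following form.
Suppose that some cusps of a hyperbolic $3$-manifold of finite volume are filled along slopes which all tend to infinity.
Then the filled manifolds are eventually hyperbolic, the cores are geodesics whose lengths tend to $0$, and the lengths of all other primitive closed geodesics are bounded away from $0$.
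We write $E(K)$ for the exterior of $K$.

\begin{proposition}\label{visible}
Let $K_1,K_2,\dots$ be knots with $g_c(K_t)\le g$.
Suppose that a hyperbolic JSJ piece of $E(K_t)$ contains disjoint simple closed geodesics $c^t_1,\dots,c^t_b$ whose lengths tend to $0$ as $t\to\infty$.
Then for some $t$, the link $K_t\cup c^t_1\cup\dots\cup c^t_b$ is equivalent to a knot diagram of genus at most $g$ together with the crossing circles of $b$ distinct crossings.
\end{proposition}

\begin{proof}
By Proposition \ref{finite}, there is a diagram of genus at most $g$ with crossing circles $C'_1,\dots,C'_l$ which yields $K_t$ by twisting for infinitely many $t$.
Choose such data with $l$ least, and consider only these $t$.
Let $X'$ be the exterior of the knot and the circles.
Then $l\ge 1$, since a fixed knot has no arbitrarily short geodesics.
The minimality of $l$ has three consequences.
\begin{itemize}
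\item[(1)] All twisting numbers tend to infinity in absolute value, since a value taken infinitely often could be built into the diagram.
\item[(2)] $X'$ is irreducible, since twisting along circles which are split from the knot has no effect.
\item[(3)] No annulus in $X'$ joins the longitudes of two circles, since the twisting could then be moved from one circle to the other.
\end{itemize}

We claim that for large $t$ every JSJ piece $Y$ of $X'$, after filling, is irreducible and has incompressible boundary.
Note that $Y$ has a boundary torus which is not filled.
For hyperbolic $Y$ the claim follows from (1) and Thurston's theorem.
Suppose that $Y$ is Seifert fibered.
Then $Y$ is neither a solid torus nor $T^2\times I$, because all linking numbers in the link vanish.
It suffices to show that the fibration extends and that the result is not a solid torus.

If the fiber is not the longitude of any $C'_j$ adjacent to $Y$, then by (1) each filling replaces a boundary circle of the base by a cone point of large order.
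The result is not a solid torus.

Suppose that the fiber is the longitude of $C'_j$.
Then two regular fibers have linking number zero.
Near a singular fiber of order $p\ge 2$ they would have linking number $pq\ne 0$, so there is no singular fiber.
If a second circle $C'_i$ were adjacent to $Y$, then the fiber would have linking number zero with $C'_i$.
It would be the longitude of $C'_i$, contrary to (3).
So $Y$ has at least three boundary tori, and just one is filled, along a slope which meets the fiber once.
This proves the claim.

It follows that the hyperbolic JSJ pieces of $E(K_t)$ are the filled hyperbolic pieces of $X'$.
By Thurston's theorem and Mostow rigidity, for large $t$ the geodesics $c^t_i$ are cores of filling solid tori.
These cores are crossing circles of the twisted diagram.
\end{proof}

A set of crossings of a knot diagram defines a {\it chord diagram}.
Its circle is the knot, and each chord joins the two points on one crossing disk.
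Its {\it intersection graph} has the chords as vertices, two being adjacent when their ends alternate.

\begin{proposition}\label{graph}
The link formed by the knot and the crossing circles determines the intersection graph.
\end{proposition}

\begin{proof}
Two crossing circles form an unlink.
In its free group, the knot represents a commutator of generators if the two chords intersect, and the identity otherwise.
\end{proof}

A {\it share} of a chord diagram consists of two arcs of the circle such that every chord with one end on them has both ends on them.
A {\it mutation} interchanges the two arcs, or reverses both, or does both of these things.
The following result is implicit in work of Bouchet \cite{Bo}.

\begin{proposition}[{\cite[Theorem 2]{CL}}]\label{mutation}
Two chord diagrams with the same intersection graph are related by a sequence of mutations.
\end{proposition}

To prove Theorem \ref{main}, we lay a long ladder along a projection of $J$, above a planar framework.
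The framework leaves only narrow passages, each of which admits a single strand.
The ladder is forced to follow them, so the crossings of the projection must be paid for even when $J$ is trivial.
Section 3 contains the construction, and Section 4 proves the lower bound for drawings of the resulting configuration.
In Section 5 we twist so strongly that every diagram of small genus contains such a drawing.

\section{Proof of Theorem \ref{main} (construction)}
Fix $n$.
Choose a closed curve $S$ in $S^2$ which is a projection of the unknot and of every oriented knot with at most $n$ crossings.
A connected sum of projections of all these knots will do.
Let $A$ be a thin annulus immersed around $S$.
It overlaps itself in a {\it square} at each crossing of $S$.
Fix a spanning arc $\alpha$ of $A$ away from the squares.

\subsection*{Ropes}
Let $G$ be a closed ladder, that is, two $r$-cycles joined by $r$ rungs.
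Embed $G$ in $A-\alpha$ so that it starts next to $\alpha$, runs along $A$ to the other side of $\alpha$, turns, and comes back beside itself.
Thus $A$ carries four parallel rows of edges.
We take $r$ large, keep the vertices and rungs out of the squares, and require:
\begin{itemize}
\item[$(*)$] the three edges at any vertex pass through squares at most once in total.
\end{itemize}

Replace each vertex $v$ by a small disk $B_v$.
Number the edges, and replace the $i$-th edge by $W+2^i$ parallel {\it ovals}, where $W$ is large.
An oval is the boundary of a narrow strip along the edge, and it comes close to the disks at both ends of the edge.
Add one more curve $Z$, parallel to the core of $A$, which runs outside one of the two outer rows and comes close to every disk in that row.
Orient $Z$ as $S$, and the ovals arbitrarily.
We call $Z$ and the ovals {\it ropes}.

Mark a point on a rope wherever it comes close to a disk $B_v$.
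The marked points cut the ropes into {\it pieces}.
One piece of $Z$ crosses $\alpha$ and meets no square, and all other pieces follow edges of $G$.
Let $d(v)$ be the number of pieces ending at $B_v$.
If $i,j,k$ are the edges at $v$, then $d(v)-6W-2(2^i+2^j+2^k)$ is $0$ or $2$.
So the numbers $d(v)$ are distinct, and we take $W$ so large that they are all less than $8W$.

\begin{lemma}\label{cut}
Let $Y$ be a set of vertices of $G$ such that both $Y$ and its complement have at least two elements.
Then at least $8W$ pieces have exactly one end in $Y$.
\end{lemma}

\begin{proof}
It suffices to find four edges of $G$ leaving $Y$.
If $Y$ splits both $r$-cycles, each provides two.
If it splits only one, that cycle provides two, and at least two rungs leave $Y$.
If it splits neither, all rungs leave $Y$.
\end{proof}

Let $c$ be the number of crossings of the ropes.
In each square they form a rectangular grid.
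Let $\Theta$ be the plane graph whose vertices are the vertices of $G$ and these $c$ crossings, and whose edges are the arcs into which the crossings cut the pieces.
Let $\mathcal E$ be its set of edges.

The graph $\Theta$ has no loops, and it is $2$-connected.
Indeed, if one vertex of $\Theta$ is deleted, the remaining vertices of $G$ stay connected, and each remaining crossing is joined to one of them along a piece.

\subsection*{Tracks}
Take the Seifert circles of the system of ropes, reverse their orientations, and call them {\it tracks}.
Each edge of $\Theta$ is accompanied by one arc of a track, which runs in the opposite direction.
We place the tracks as follows.
Near a marked point, the track lies on the side of the rope away from $B_v$.
Near a crossing of ropes, the two arcs of tracks round off two opposite corners without meeting the ropes.
In the middle of each edge, the track zigzags across the rope, with at least $N$ bends on each side.

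Here $N$ is a large integer, to be fixed in Section 4.
The graph $\Theta$, the number $p$ of pieces, and the total number $\ell$ of ropes and tracks do not depend on $N$.

\begin{lemma}\label{chi}
The system of all ropes and tracks has $\chi=-c$.
\end{lemma}

\begin{proof}
Let the track cross the edge $e$ exactly $z_e$ times.
There are $z_e-1$ Seifert circles along $e$, one at each marked point, and two at each crossing of ropes.
The number of marked points is $|\mathcal E|-2c$.
So there are $\sum z_e$ Seifert circles and $\sum z_e+c$ crossings.
\end{proof}

\subsection*{Meshes}
Draw in a disk the grid graph with $N$ concentric {\it rings} and $L$ radial {\it spokes}, where $L$ is even and large.
Blow up each vertex to a small circle, so that the edges become arcs joining circles, and orient adjacent circles oppositely.
We call the result a {\it mesh}.
The underlying grid graph is $3$-connected.

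Put a mesh in each disk $B_v$ and a mesh in each face of $\Theta$, away from the curves already drawn.
Choose three vertices of $G$ near $\alpha$ and on the same side of it, and call them {\it terminals}.
For each terminal $v$, choose a face of $\Theta$ lying between two adjacent ovals at $v$, using three different faces.
We may assume that these faces and the three disks $B_v$ lie in a disk $\Omega\subset A$ which misses $\alpha$ and the squares.
Now add the following arcs.
\begin{itemize}
\item[(a)] For each edge of $\Theta$, add $2N$ arcs from successive bends of the track, going alternately to the meshes in the two adjacent faces.
\item[(b)] For each marked point at $B_v$, add $N$ arcs from the rope near that point to the mesh in $B_v$.
\item[(c)] For each terminal $v$, add $N$ arcs from the mesh in $B_v$ to the mesh in the chosen face.
\end{itemize}
The arcs are disjoint and meet curves only at their ends.
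Each arc meets a mesh at the outer end of a spoke which no other arc uses.
The outer circles alternate in orientation.
So we can choose the spokes so that the two strands joined by each arc run in the same direction.
Then every arc, including those inside the meshes, can be replaced by a crossing whose smoothing restores the two strands.

Make all these replacements.
The arcs connect all the curves.
Hence, if the result has more than one closed curve, two different curves meet at one of the new crossings.
Doubling the corresponding arc joins these two curves.
Repeating this, and doubling no arc twice, we obtain a single closed curve.

Let $R$ be the final configuration of ropes, tracks, mesh circles and arcs.
We call its arcs {\it bands}.
Let $b$ be the number of bands and $m$ the number of mesh circles, and define $g$ by
\begin{equation}\label{genus}
1-2g=m-c-b.
\end{equation}

\subsection*{The knots}
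Let $J$ be the unknot or a knot with at most $n$ crossings.
Leave the tracks and the meshes in the faces, with their bands, in $S^2$.
Lift $A$ vertically to an embedded annulus above $S^2$ whose core is $J$.
It carries the ropes and the meshes in the disks $B_v$, with their bands.
The bands (c) descend from $A$ to $S^2$.

Replace each band by a positive crossing, and let $C_1,\dots,C_b$ be the crossing circles.
Twist $t$ times along each $C_i$.
We denote the resulting knot by $K_t(J)$, and by $K_t$ if $J$ is the unknot.

\begin{lemma}\label{upper}
$K_t(J)=K_t\# J$, by a decomposing sphere which misses the crossing disks, and $g_c(K_t\# J)\le g$.
\end{lemma}

\begin{proof}
Let $V$ be a regular neighborhood of the union of the lifted annulus $A$, the ball below $S^2$, and the vertical column between them over $\Omega$.
This is a solid torus with core $J$, and it contains the knot and the crossing disks.
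The meridian disk through $\alpha$ meets the knot once and misses the crossing disks.
So the knot is obtained from the core of $V$ by tying in a local knot.
Changing $J$ changes only the embedding of $V$, and hence the local knot is always $K_t$.

By Lemma \ref{chi}, the curves of $R$ have $\chi=m-c$.
So the diagram of $K_0(J)$ has genus $g$, and twisting does not change this.
\end{proof}

\section{Proof of Theorem \ref{main} (lower bound for drawings)}
A {\it drawing} of $R$ consists of a curve system $U$ and disjoint arcs in $S^2$, corresponding to the curves and the bands of $R$.
The arcs meet $U$ only at their ends, which are not crossings.
Along each curve the ends occur in the same cyclic order as in $R$.
The curves may cross themselves and each other in any way.

\begin{proposition}\label{lower}
If $N$ is sufficiently large, then every drawing of $R$ has $\chi(U)\le m-c$.
\end{proposition}

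For the proof we may assume that $\chi(U)\ge m-c$, and we ignore the second copies of doubled bands.
Put $\delta_0=\ell+c$, which does not depend on $N$.
In Proposition \ref{defect} we then have $\delta\le\delta_0$.

Call a mesh circle {\it clean} if it meets no other curve.
Call a ring or a spoke clean if all its circles are clean.
At most $\delta_0$ mesh circles are not clean, so for $N>\delta_0$ we can make the following choices.
In each mesh, choose a clean ring.
For each marked point, choose an arc (b) with a clean spoke, and move the marked point to its end.
For each terminal, choose an arc (c) with two clean spokes.

For a vertex $v$ of $G$, let $\beta_v$ be the union of the chosen ring of its mesh, the chosen arcs (b) at $v$, and their spokes.
It is connected, and the pieces join the sets $\beta_v$ in the same pattern as they joined the disks $B_v$.

For an edge of $\Theta$, number its arcs (a) in order along the track.
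The $i$-th {\it gate} of the edge is the arc of the track between the ends of the arcs numbered $2i-1$ and $2i$.
A gate is {\it good} if the spokes of these two arcs are clean and the gate meets at most one piece.

\begin{lemma}\label{gates}
For large $N$, we can choose two good gates for each edge of $\Theta$ so that all chosen gates are mutually disjoint.
\end{lemma}

\begin{proof}
Cap off the boundary of $F(U)$ by disks.
The resulting closed surface $\widehat F$ has total genus at most $\delta_0/2$.
We regard gates and slightly shortened pieces as disjoint arcs of $\partial F(U)$.

Suppose that $k$ gates of one track all meet the same two pieces.
Shrink these gates and pieces to points.
Join the gates to the pieces by the arcs coming from crossings, and join them also to a point in the disk which caps off the track.
This embeds $K_{3,k}$ in $\widehat F$, so Euler's formula gives $k\le 2\delta_0+2$.
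Hence all but at most $\delta_0+p^2(\delta_0+1)$ gates of each edge are good.
For large $N$, at least $N/2$ of them are good.

Likewise, consider the simple graph whose vertices are the $N|\mathcal E|$ gates, two being adjacent if they cross.
It embeds in $\widehat F$, so it has at most $3N|\mathcal E|+3\delta_0$ edges.
For each edge of $\Theta$, choose two distinct good gates at random.
A given pair of gates is chosen with probability at most $16/N^2$.
So the expected number of chosen pairs which cross is less than one when $N$ is large.
\end{proof}

We now fix such an $N$, with $N\ge 6$, and such gates.
For each face of $\Theta$, take a simple closed curve which runs once around the chosen ring of its mesh.
For each chosen gate, join the two corresponding closed curves by a simple arc within the union of the gate, its two arcs (a), and their spokes.
These simple arcs are mutually disjoint.
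We obtain a cubic graph $\Sigma$ embedded in $S^2$.

The same construction in the original configuration $R$ gives another embedding of the same graph.
That embedding has one face for each face, edge and vertex of $\Theta$, and its dual graph is the barycentric subdivision of $\Theta$.
The dual is simple, because $\Theta$ is $2$-connected and has no loops.
Hence the cubic graph $\Sigma$ is $3$-edge-connected, and so it is $3$-connected.
By Whitney's theorem \cite{W}, a $3$-connected planar graph has the same face boundaries in all its embeddings in $S^2$.
So the faces of $\Sigma$ in the drawing are the same as in $R$.

For each edge of $\Theta$, erase one of its two arcs from $\Sigma$, and keep the gate of the other.
The remaining graph has two kinds of faces.
There is a {\it cell} for each face of $\Theta$, bounded by the closed curve in its ring.
There is a {\it room} for each vertex of $\Theta$.
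The ropes meet the remaining graph only in the gates, and the gate of an edge lies between the rooms of its two ends.
Each $\beta_v$ misses the graph, so it lies in a single face.

\begin{lemma}\label{rooms}
For every vertex $v$ of $G$, the set $\beta_v$ lies in the room of $v$.
\end{lemma}

\begin{proof}
Let $v$ be a terminal.
The chosen arc (c) and its spokes contain a path from $\beta_v$ to $\Sigma$.
It ends on the edge of $\Sigma$ between the room of $v$ and the cell of the face chosen for $v$.
So $\beta_v$ lies in one of these two faces.
The union of the ropes and all the sets $\beta_w$ is connected and misses the boundaries of the cells.
If it met a cell, it would lie in that cell.
This is impossible, since the three terminals have different cells.
Therefore every $\beta_w$ lies in a room, and the terminals lie in three different rooms.

Each piece now follows a walk in $\Theta$, which records the gates it crosses.
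Since the gates are good, no edge is used by two different pieces.
Every vertex of $\Theta$ has degree less than $8W$.
Hence fewer than $8W$ pieces have exactly one end in a given room.
At least two terminals lie outside that room, so by Lemma \ref{cut} it contains at most one $\beta_w$.

It follows that $\beta_w$ lies in the room of a vertex of degree at least $d(w)$.
The crossings of $\Theta$ have degree $4$, and the numbers $d(w)$ are distinct and greater than $4$.
The lemma follows by downward induction on $d(w)$.
\end{proof}

\begin{lemma}\label{straight}
Every edge of $\Theta$ is used by exactly one piece.
The edges used by a piece form a path between its ends, which goes straight through each crossing of $\Theta$ on it.
\end{lemma}

\begin{proof}
The $d(v)$ pieces ending at $\beta_v$ all leave the room of $v$.
So they use all $d(v)$ edges at $v$, one each.
Hence the walk of a piece meets no vertex of $G$ other than its ends.

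Consider the grid in one square.
Call the pieces which pass through it in $R$ {\it horizontal} and {\it vertical}, according to their direction, and let $h$ be the number of horizontal pieces.
By $(*)$, a walk between the ends of a horizontal piece which avoids the other vertices of $G$ must cross this grid from one side to the opposite side.
So it uses an edge in each column of horizontal edges, including the two columns attached to vertices of $G$.
Each column has exactly $h$ edges.
Thus the horizontal pieces use all horizontal edges, and each uses one edge per column.
In the same way, the vertical pieces use all vertical edges.
Therefore each of these pieces stays in one straight line of the grid.

The remaining edges join vertices of $G$ directly.
They are all used, and each remaining piece uses just one of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
For each $e\in\mathcal E$, let $x_e$ be the first point at which the piece using $e$ crosses the arc of $\Sigma$ belonging to $e$.
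This is a crossing of a rope with a track.
The points $x_e$ cut the ropes into $|\mathcal E|$ {\it rope arcs}, and they cut the tracks into {\it track arcs}.
Smooth all the $x_e$ to obtain a curve system $U'$.
Apart from the $m$ mesh circles, each curve of $U'$ consists alternately of rope arcs and track arcs.

Let $e,e'$ be opposite edges at a crossing of $\Theta$.
By Lemma \ref{straight}, a rope arc joins $x_e$ and $x_{e'}$.
No track arc joins them.
Indeed, the gates occur along the tracks in the same order as in $R$, the edges $e,e'$ have only this crossing in common, and there the tracks turn between adjacent edges.
So this rope arc lies on a curve of $U'$ which contains at least one more rope arc.

There are $2c$ such rope arcs.
Hence $U'$ has at most $m+(|\mathcal E|-2c)+c$ curves.
By Proposition \ref{defect},
$$\chi(U)=\chi(U')-|\mathcal E|\le m-c.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main} (twisting)}
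Let $\Gamma$ be the $4$-valent graph obtained from $R$ by contracting every band.
Its vertices are the bands, and its edges are the arcs of curves between consecutive ends of bands.
The crossings among ropes and tracks are not vertices.
Call a set of bands {\it small} if it is empty, a single band, or a doubled pair.

\begin{lemma}\label{small}
If at most four edges of $\Gamma$ join a set $Y$ of bands to its complement, then $Y$ or its complement is small.
\end{lemma}

\begin{proof}
Color the bands according to whether they belong to $Y$.
Call a curve of $R$ {\it mixed} if it meets bands of both colors.
A mixed curve contains at least two edges leaving $Y$, so at most two curves are mixed.
Give every other curve the color of its bands.
Since a mesh is $3$-connected, its unmixed circles all have one color, which we call the color of the mesh.

The meshes on the two sides of an edge of $\Theta$ have the same color.
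Otherwise the colors of the arcs (a) would change more than four times along the track.
The meshes at the two ends of an edge of $G$ have the same color, since some oval between them is unmixed.
The two meshes joined by the arcs (c) at a terminal also have the same color.
So all meshes have one color, and so do all unmixed ropes and tracks.
Every band of the other color therefore joins the two mixed curves.
Two curves of $R$ are joined by at most one band or doubled pair.
\end{proof}

Every curve of $R$ is joined by bands to at least three other curves.
So a non-empty small set is joined to its complement by exactly four edges.
In particular, $\Gamma$ has no edge cut with two edges.

Consider the chord diagram of the $b$ crossings which replace the bands.
It does not depend on $t$ or $J$.

\begin{lemma}\label{chord}
Any chord diagram with the same intersection graph is isomorphic to this one, possibly after a reflection.
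\end{lemma}

\begin{proof}
The chords of a share are joined to the other chords by at most four edges of $\Gamma$.
A mutation in a share agrees with a mutation in the complementary share, up to a symmetry of the circle.
So by Lemma \ref{small} it suffices to consider shares whose chords form a small set.
For a single chord, there is one end on each arc.
For a doubled pair $x,y$, each arc reads $xy$.
In neither case does a mutation change the chord diagram.
Now apply Proposition \ref{mutation}.
\end{proof}

\begin{lemma}\label{hyperbolic}
The exterior $X$ of $K_0\cup C_1\cup\dots\cup C_b$ is hyperbolic.
\end{lemma}

\begin{proof}
The crossing disks meet $X$ in pairs of pants $P_1,\dots,P_b$.
Cutting $X$ along them gives the exterior $H$ of $\Gamma$, embedded as in Section 3 with $J$ trivial.

First we show that $H$ is a handlebody.
The part of $\Gamma$ in $S^2$ is connected, so its complementary regions are disks.
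The part in $A$ is connected and contains $Z$, so its complementary regions are disks and two collars.
Cut $H$ along all these disks, and then along vertical rectangles which join the bands (c) in a chain.
What remains is a ball and the exterior of the solid torus $V$ of Lemma \ref{upper}.
The latter is a solid torus, since $J$ is trivial.
So $H$ is a handlebody.

The boundary of $H$ consists of two copies of each $P_i$ and of annuli in $\partial X$.
The cores of these annuli are the meridians $\mu_e$ of the edges of $\Gamma$ and the longitudes $\lambda_i$ of the $C_i$.
We claim that they represent primitive classes of $H_1(H)$, no two of which agree up to sign.
We test this by linking numbers with cycles of $\Gamma$.
The knot $K_0$ links each $\mu_e$ once and each $\lambda_i$ zero times.
If $\mu_e=\pm\mu_f$ with $e\ne f$, then $e$ and $f$ lie in the same cycles and form an edge cut, which is impossible.
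Next, the bands of $R$ still connect all its curves after any two bands are deleted.
This is because the meshes are $3$-connected and the attachments (a), (b), (c) are repeated $N$ times.
So for $i\ne j$ there is a cycle which runs along the $i$-th band once and does not run along the $j$-th.
It links $\lambda_i$ once and $\lambda_j$ zero times.
This proves the claim.

In particular, the $P_i$ are incompressible and $X$ is irreducible.
Let $T$ be an incompressible torus in $X$ which meets $\bigcup P_i$ minimally.
It does not lie in the handlebody $H$, so it is cut into incompressible annuli.
Let $Q$ be one of them.
Each curve of $\partial Q$ is essential in a pair of pants, so it is parallel in $\partial H$ to one of the cores.
The two curves are homologous, so by the claim they bound an annulus $Q'$ in $\partial H$.
The torus $Q\cup Q'$ bounds a region of $H$ with free fundamental group, that is, a solid torus.
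As the core is primitive, $Q$ is parallel to $Q'$.

By minimality, $Q'$ does not lie in a pair of pants.
So it consists of one annulus in $\partial X$ and two collars in the pairs of pants.
The parallelisms for the various $Q$ fit together along these collars, and hence $T$ is parallel to a component of $\partial X$.

Thus $X$ is irreducible and atoroidal.
It has more than three boundary tori, so it is not Seifert fibered.
By Thurston's hyperbolization theorem \cite{T2}, it is hyperbolic.
\end{proof}

By Lemma \ref{hyperbolic} and the Dehn surgery theorem, $K_t$ is hyperbolic for large $t$, and $C_1,\dots,C_b$ are geodesics in $E(K_t)$ whose lengths tend to $0$.
In particular, there are infinitely many distinct knots among the $K_t$.

Let $J$ be the unknot or a knot with at most $n$ crossings.
By Lemma \ref{upper}, $E(K_t)$ is a hyperbolic JSJ piece of $E(K_t\# J)$, and it contains the crossing circles $C_i$ as short geodesics.
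Suppose that $g_c(K_t\# J)<g$ for infinitely many $t$.
By Proposition \ref{visible}, one of these knots has a diagram $D$ with $g(D)<g$ in which $C_1,\dots,C_b$ are crossing circles.
By Proposition \ref{graph} and Lemma \ref{chord}, these $b$ crossings of $D$ have the same chord diagram as in our construction, after reversing $D$ if necessary.

Smooth these $b$ crossings, and leave a short arc in place of each.
The chord diagram determines the resulting curves and the cyclic order of the arcs along them.
So we obtain a drawing of $R$, with curve system $U$, say.
Proposition \ref{lower} and \eqref{genus} give
$$1-2g(D)=\chi(U)-b\le m-c-b=1-2g,$$
which contradicts $g(D)<g$.

Together with Lemma \ref{upper}, this shows that $g_c(K_t\# J)=g$ for all large $t$.
There are only finitely many $J$, and the unknot is among them.
So for all large $t$ we have $g_c(K_t\# J)=g=g_c(K_t)$ for all these $J$ at once, and Theorem \ref{main} is proved.
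\qed

\end{document}
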